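# Roton Softening and the Onset of Density Modulation in Soft-Core Quantum Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a self-bound quantum droplet with a finite-range interaction becomes density modulated, within extended Gross–Pitaevskii theory. For any isotropic integrable interaction we derive two explicit curves. The uniform liquid is the global ground state if its excitation spectrum lies above the first, and is not if the spectrum dips below the second. For a step potential of strength $U_0$ and range $R$, it follows that the roton instability marks the onset of modulation at exactly one point, $R\simeq3.861$, $U_0\simeq5.92\times10^{-3}$, where the transition is continuous. Everywhere else it is pre-empted. The smallest range that permits modulation lies between $3.7$ and $3.85$. At long range, modulation begins at $U_0\simeq0.596\,R^{-4}$, whereas a roton instability requires $U_0>0.13\,R^{-3}$.

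## Introduction

An attractive Bose mixture can form a liquid that needs no trap, because the Lee–Huang–Yang (LHY) energy arrests its collapse [1,2]. A repulsive soft core, such as the one produced by Rydberg dressing, favors density modulation and can create a roton minimum [3,4]. Banerjee recently combined these ingredients [5], following related work on a Pöschl–Teller interaction [6]. From numerical profiles and Bogoliubov spectra at ranges $R=1$ and $2$, Ref. [5] concluded that closure of the roton gap signals the onset of modulation in the droplet.

A spectrum, however, tests only small perturbations. Without the LHY term, a soft-core gas crystallizes before its roton gap closes [3,4,7]. Lewin and Nam proved that a transition exists in that setting, without locating it exactly [8]. For confined dipolar gases, Zhang, Maucher and Pohl showed that the LHY term can cancel the cubic Landau coefficient, and found a continuous transition at an isolated point by variational and numerical comparison of lattices [9] (see also Ref. [10]). Such comparisons bound the energy only from above. Lower bounds proving that a uniform state is globally optimal are known for Ohta–Kawasaki and phase-field-crystal energies at fixed mean density [11]. A droplet poses an additional difficulty, since it can lower its energy by opening regions of vacuum.

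In this work we construct a lower bound that holds for all wave functions and is exact both in the vacuum and in the liquid. With a trial state, it gives a two-sided spectral criterion for the ground state. We use it to locate the one point where roton softening and modulation coincide, and to bracket the minimal range. A separate estimate gives the exact long-range asymptotics of the onset. All results are analytic.

## Model and calculations

In the units of Refs. [1,5], the extended Gross–Pitaevskii equation derives from

$$
E[\psi]=\int\Big(\tfrac12|\nabla\psi|^2-\tfrac32|\psi|^4+|\psi|^5\Big)+\tfrac12\iint U(|\mathbf r-\mathbf r'|)\,|\psi(\mathbf r)|^2|\psi(\mathbf r')|^2, \tag{1}
$$

with $N=\int|\psi|^2$ and $U$ integrable on $\mathbb R^3$. Let $a=\tilde U(0)/3$. For the step potential $U=U_0\Theta(R-r)$ with $U_0>0$,

$$
\tilde U(k)=3af(kR),\qquad f(x)=\frac{3(\sin x-x\cos x)}{x^3},\qquad a=\frac{4\pi}{9}U_0R^3 . \tag{2}
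$$

We write $y=1-f$. The minimum of $f$ is $-0.0862$, at $x=5.763$, so $0\le y<1.087$.

Since $|\nabla|\psi||\le|\nabla\psi|$, we may take $\psi\ge0$. Define $e=\inf E[\psi]/N$ over all $\psi$ and $N$. The minimal energy is nonpositive and subadditive in $N$, so $e$ is also the ground-state energy per particle as $N\to\infty$.

A uniform state of density $n$ has energy $-\frac32(1-a)n+n^{3/2}$ per particle. A self-bound liquid is at zero pressure and minimizes this expression. For $a<1$ this gives

$$
n_0=s^2,\qquad e_0=-\tfrac12s^3,\qquad s=1-a. \tag{3}
$$

Large uniform balls show that $e\le e_0$. We say that *the liquid is the ground state* if $e=e_0$.

Set $\psi(\mathbf r)=s\,u(s^{3/2}\mathbf r)$ and $k=s^{3/2}q$. Then $E/N-e_0=|e_0|\,\Omega/\|u\|^2$, where $\|\cdot\|$ is the $L^2$ norm and

$$
\Omega=F-D[u^2],\qquad F=\int\big(|\nabla u|^2+w(u)\big),\qquad w=u^2(1-u)^2(1+2u), \tag{4}
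$$

$$
D[n]=\int\gamma(q)\,|\tilde n(\mathbf q)|^2\frac{d^3q}{(2\pi)^3},\qquad \gamma(q)=\frac{\tilde U(0)-\tilde U(k)}{s}. \tag{5}
$$

Thus the liquid is the ground state exactly when $\Omega\ge0$ for every $u$.

For the step potential, $\gamma=3b\,y(q\ell)$ with $b=a/s$ and $\ell=Rs^{3/2}$. Equivalently,

$$
D[n]=\tfrac32b\,\big\langle\|n(\cdot+\mathbf z)-n\|^2\big\rangle_{|\mathbf z|<\ell}, \tag{6}
$$

averaged uniformly over $\mathbf z$. The contrast $\mathcal C=D[u^2]/\|u\|^2$ therefore measures density differences within one interaction range. If $e<e_0$, every minimizing sequence has $\liminf\mathcal C\ge(e_0-e)/|e_0|>0$, because $F\ge0$. We then call the ground state *modulated*. This term includes arrays of small drops.

### Variational Method

*Lower bound.* Let $G(u)$ satisfy $G(0)=0$ and $|G'|\le L$, and suppose that

$$
\gamma(q)\,\big(\alpha^2+L^2/q^2\big)\le1\quad\text{for all }q>0. \tag{7}
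$$

Split the density as $u^2=n_1+n_2$ with $n_2=G(u)$. By the Cauchy–Schwarz inequality,

$$
|\tilde n_1+\tilde n_2|^2\le\Big(\alpha^2+\frac{L^2}{q^2}\Big)\Big(\frac{|\tilde n_1|^2}{\alpha^2}+\frac{q^2|\tilde n_2|^2}{L^2}\Big).
$$

Integrating and using $|\nabla n_2|\le L|\nabla u|$, we obtain

$$
\Omega\ge\int W(u),\qquad W=w-\alpha^{-2}\big(u^2-G(u)\big)^2. \tag{8}
$$

It remains to choose $G$ so that $W\ge0$. We use two families.

The first is $G=u^2-(u-1)(u-c)_+$, with

$$
c=\frac{v^2}{1+3v},\qquad L=1+c,\qquad \alpha^2=\frac{1+2v}{(1+3v)^2}. \tag{9}
$$

Here $0\le v\le v_1=(3+\sqrt{13})/2$, so that $c\le1$. The slope of $G$ is $2u\le L$ for $u<c$ and equals $L$ for $u>c$. For $u\le c$ we have $W=w$. For $u\ge c$, direct expansion gives

$$
W=(u-1)^2(u-v)^2\Big(2u-\frac{v^2}{1+2v}\Big)\ge0. \tag{10}
$$

The second family is $G=u^2-(u-h)_+^2$, with $h\ge1$ and $L=2h$. Putting $\rho=h/u$, we find $W\ge0$ for

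$$
\alpha^{-2}=hH(1/h),\qquad H(\xi)=\inf_{0<\rho<1}\frac{(1-\xi\rho)^2(2+\xi\rho)}{\rho(1-\rho)^4}.
$$

On $[0,1]$, $\ln H$ is an infimum of concave functions and is therefore concave. We have $H(0)=2\cdot5^5/4^4=24.414$, and Eq. (10) at $v=v_1$ gives $H(1)=15.645$. Hence

$$
H(\xi)\ge24.41\exp(-0.445\,\xi). \tag{11}
$$

*Upper bound.* Following Refs. [3,7,9], take $u^2=1+\phi$ with $\phi=\eta\sum_{j=1}^3\cos(\mathbf q_j\cdot\mathbf r)$, where $|\mathbf q_j|=q$ and $\sum_j\mathbf q_j=0$. For $|\eta|\le1/6$ we have $\phi\ge-1/2$. Integration by parts gives the spatial average $\langle|\nabla u|^2\rangle=\frac14q^2\langle\phi\ln(1+\phi)\rangle$. Taylor's formula gives

$$
\phi\ln(1+\phi)\le\phi^2-\tfrac12\phi^3+\tfrac23\phi^4,\qquad w\le\tfrac34\phi^2+\tfrac58\phi^3 .
$$

The nonlocal term is exactly $\gamma(q)\langle\phi^2\rangle$ per unit volume. The second, third and fourth moments of $\phi$ are $\frac32\eta^2$, $\frac32\eta^3$ and $\frac{45}8\eta^4$. Therefore

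$$
\frac{\Omega}{\text{volume}}\le\frac38\eta^2\Big[q^2+3-4\gamma(q)+\tfrac12(5-q^2)\eta+\tfrac52q^2\eta^2\Big]. \tag{12}
$$

Cutting this state off in a large ball changes $\Omega$ by $o(\text{volume})$. A negative right-hand side thus implies $e<e_0$.

### Collective Excitations

Linearization about the uniform liquid gives

$$
\omega^2=\frac{k^2}{2}\Big[\frac{k^2}{2}+2n_0\big(\tilde U(k)-3\big)+\frac{15}{2}n_0^{3/2}\Big]. \tag{13}
$$

Equation (16) of Ref. [5] has $15/4$ in place of $15/2$. That value would make even the liquid with $U=0$ and $n_0=1$ unstable. Inserting Eq. (3) in Eq. (13), we find

$$
\omega=|e_0|\,q\sqrt{\Lambda(q)},\qquad \Lambda=q^2+3-4\gamma(q).
$$

**Spectral criterion.** For every isotropic integrable $U$ with $a<1$,

$$
\Lambda(q)\ge\frac{(q^2-5)^2}{q^2+25/3}\ \text{ for all }q>0\quad\Longrightarrow\quad e=e_0, \tag{14}
$$

$$
\Lambda(q)<\frac{(q^2-5)^2}{40(q^2+3)}\ \text{ for some }q>0\quad\Longrightarrow\quad e<e_0. \tag{15}
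$$

To prove Eq. (14), take $v=1$ in Eq. (9), so that $\alpha^2=3/16$ and $L=5/4$. Condition (7) becomes

$$
\gamma(q)\le\gamma_1(q)\equiv\frac{16q^2}{3q^2+25}. \tag{16}
$$

This is the hypothesis of Eq. (14), since $(q^2+3)(3q^2+25)-64q^2=3(q^2-5)^2$. Equations (8) and (10) then give $\Omega\ge0$.

To prove Eq. (15), take $\eta=(q^2-5)/[10(q^2+3)]$, which satisfies $|\eta|\le1/6$. The bracket in Eq. (12) is then at most $\Lambda-(q^2-5)^2/[40(q^2+3)]$. If $q^2=5$, any sufficiently small $\eta\neq0$ serves instead.

Both thresholds vanish only at $q^2=5$. Whatever the potential, a ground-state liquid can thus have a gapless roton only if the recoil energy $k^2/2$ is five times the binding energy $|e_0|$.

### Static Structure Factor

For a stable liquid, the Feynman relation gives $S=k^2/(2\omega)=q/\sqrt\Lambda$. The liquid is the ground state if

$$
S\le \frac{q\sqrt{q^2+25/3}}{|q^2-5|}
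$$

at every momentum. It is not the ground state if $S>q\sqrt{40(q^2+3)}/|q^2-5|$ at some momentum. This is a rigorous counterpart of the empirical Hansen–Verlet freezing rule [12], with a critical peak height that depends on the position of the peak.

## Results and Discussion

**Bounds on the step potential.** We first need lower bounds on $\Phi(t)=t/y(\sqrt t)=10/P(t)$, where

$$
P(t)=\sum_{j\ge0}\frac{60(j+2)}{(2j+5)!}(-t)^j=1-\frac t{28}+\frac{t^2}{1512}-\cdots .
$$

Successive coefficients have the ratio $1/[2(j+2)(2j+7)]$ in magnitude. For $t\le27$, the series for $P$ and its first three derivatives therefore alternate with nonincreasing terms. Hence $P$, $-P'$ and $P''$ are positive and decreasing on $[0,27]$. Summing the series gives:

| $t$ | 0 | 7 | 14 | 21 | 27 |
|---|---|---|---|---|---|
| $P$ | 1 | 0.77996 | 0.61106 | 0.48210 | |
| $-P'$ | 0.035714 | 0.027484 | 0.021038 | 0.016020 | 0.012633 |
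| $10^3P''$ | 1.323 | 1.039 | 0.811 | 0.629 | |

On each of the four intervals, $2P'^2$ at the right end exceeds $PP''$ at the left end. Thus $\Phi''=10(2P'^2-PP'')/P^3>0$ on $[0,27]$.

The tangents to $\Phi$ at $t=14$ and $t=21$ are $8.477+0.5634t$ and $6.268+0.6892t$. For $t\ge27$ we use $\Phi>t/1.087$. It follows that every tangent at a point $t_0\le14$ lies below $\Phi$ for all $t\ge0$, and that

$$
\Phi(t)\ge p+mt\quad\text{for}\quad(p,m)=(8.47,\,0.563)\ \text{ and }\ (6.26,\,0.685). \tag{17}
$$

**The critical point.** *There is exactly one pair $(a,R)$ at which the roton gap vanishes while the liquid is the ground state. It is*

$$
a_*=\frac{2}{2+3y(x_*)}\simeq0.475,\qquad R_*=\frac{x_*}{\sqrt5\,(1-a_*)^{3/2}}\simeq3.861, \tag{18}
$$

*where $x_*\simeq3.2804$ is the unique positive root of $xy'(x)=\frac54y(x)$.*

Suppose that $e=e_0$ and that $\Lambda$ has a zero. By Eq. (15), $\Lambda\ge0$ everywhere and the zero lies at $q^2=5$. With $x=\sqrt5\,\ell$, the conditions $\Lambda=\Lambda'=0$ read $12by(x)=8$ and $xy'=\frac54y$.

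The second condition is equivalent to $8t\Phi'=3\Phi$ at $t=x^2$. The function $8t\Phi'-3\Phi$ increases strictly on $[0,27]$ and changes sign below $t=14$. For $t\ge27$, write the same condition as $17f-12\sin x/x=5$. It has no solution there, because $|f|\le3\sqrt{1+x^2}/x^3<0.114$. The root $t_*=x_*^2$ is therefore unique, and Eq. (18) follows.

Conversely, the tangent at $t_*$ gives $\Phi(t)\ge\Phi(t_*)(5+3t/t_*)/8$ for all $t$. At the point (18) we have $t/t_*=q^2/5$ and $12by(x_*)=8$, so this inequality is precisely Eq. (16). Hence $\Lambda\ge0$ with equality at $q^2=5$, and $e=e_0$.

At every other point of the roton line, $\min_q\Lambda=0$, the strict inequality (15) holds. It continues to hold nearby, so modulation sets in while the roton gap is still open. The point (18) lies on the phase boundary, since any increase of $b$ at fixed $\ell$ makes $\Lambda$ negative.

**Continuity of the transition.** *At a small parameter distance $\epsilon$ from the point (18), a modulated ground state has $\mathcal C=O(\epsilon)$ and $e_0-e=O(\epsilon^2)$.*

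Since $\gamma_1(\lambda q)\le\max(1,\lambda^2)\gamma_1(q)$, we have $\gamma\le(1+\delta)\gamma_1$ with $0\le\delta=O(\epsilon)$. Let $W_1$ denote $W$ at $v=1$. Applying Eq. (8) to $\gamma_1$ gives

$$
\Omega\ge(1+\delta)\int W_1-\delta F. \tag{19}
$$

Consider any state with $\Omega\le0$, and let $C$ denote constants. Write $u^2=u+(u^2-u)$ and use $\gamma_1\le\min(16q^2/25,\,16/3)$ and $(u^2-u)^2\le w$. This gives

$$
F\le D[u^2]\le(1+\delta)\Big[\tfrac45\|\nabla u\|+\tfrac4{\sqrt3}\Big(\int w\Big)^{1/2}\Big]^2 .
$$

For small $\delta$, both $F$ and $D$ are therefore at most $C\int w$. Equation (19) then yields $\int W_1\le C\delta\int w$.

Now $W_1=w$ for $u\le\frac14$ and $W_1=(u-1)^4(2u-\frac13)$ otherwise, so $w\le C(u\sqrt{W_1}+W_1)$. By the Cauchy–Schwarz inequality,

$$
\int w\le C\|u\|\Big(\delta\int w\Big)^{1/2}+C\delta\int w .
$$

Thus $\int w\le C\delta\|u\|^2$. It follows that $\mathcal C\le C\delta$ and, from Eq. (19), $\Omega\ge-C\delta^2\|u\|^2$.

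**Short range.** *For $R\le3.7$ the liquid is the ground state at every $a<1$, so that*

$$
e=-\tfrac12\Big(1-\frac{4\pi}{9}U_0R^3\Big)_+^3 . \tag{20}
$$

*For $R\le4$ no state has negative energy when $a\ge1$. For $R\ge3.85$ the ground state at $a=1/2$ is modulated.*

By Eq. (17), condition (7) holds whenever

$$
3b\alpha^2\le m,\qquad 3b\ell^2L^2\le p, \tag{21}
$$

where $b\ell^2=as^2R^2=bR^2/(1+b)^3$. Let $R\le3.7$ and $(p,m)=(8.47,0.563)$. Three cases cover all $a<1$.

(i) For $b\le m/3$, take $v=0$, so that $\alpha=L=1$. Since $as^2\le4/27$, Eq. (21) holds. This case remains valid up to $R=4$.

(ii) For $m/3\le b\le2.93$, choose $v\in[0,v_1]$ with $3b\alpha^2=m$. With $X=1+2v$ and $Y=1+3v+v^2$, the second condition in Eq. (21) becomes

$$
(mR^2/p)^{1/3}(XY)^{2/3}\le X+\tfrac m3(1+3v)^2 .
$$

The prefactor is below $0.97$, and the arithmetic–geometric mean inequality gives $(XY)^{2/3}\le\frac3{16}X^2+\frac89Y$. The right side thus exceeds the left by at least $0.143-0.189v+0.099v^2$. This is positive because its discriminant is negative.

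(iii) For $b\ge2.93$ we have $s\le0.255$. Use the second family with $h=h_0/(s\sqrt a)$ and $h_0=0.227$. Then $h\ge1$, and the second condition in Eq. (21), $12h_0^2R^2\le p$, holds. By Eq. (11), the first condition follows from

$$
a^{3/2}\exp\big(0.445\,s\sqrt a/h_0\big)\le24.41\,mh_0/3 . \tag{22}
$$

The logarithm of the left side is at most $0.461s-1.73s^2<0.031$. That of the right side exceeds $0.039$. This proves Eq. (20) for $a<1$.

The line used here lies below the tangent at $t=14$ by a fixed factor. The same argument therefore gives $\Omega\ge\varepsilon D$ for some $\varepsilon>0$, so the contrast of every minimizing sequence tends to zero.

For $R\le4$, repeat case (iii) with $(p,m)=(6.26,0.685)$ and $h_0=0.18$. The right side of Eq. (22) exceeds $1.003$, while the left side tends to $1$ as $a\to1$. The liquid is therefore the ground state for all $a$ sufficiently close to $1$. Letting $a\to1$ gives $E\ge0$ at $a=1$. Since $E$ increases strictly with $U_0$, we have $E>0$ for $a>1$.

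Finally, at $a=1/2$ and $kR=\pi$ we find $\Lambda=8\pi^2/R^2+36/\pi^2-9$. This is negative for $R\ge3.85$, so Eq. (15) applies.

These results also show that the liquid is re-entrant for $3.85\le R\le4$. As the repulsion grows, the ground state is uniform for $a\le0.15$, modulated at $a=1/2$, uniform again near $a=1$, and unbound for $a\ge1$.

**Long range.** *Let $a_{\rm mod}(R)$ be the infimum of the values of $a$ with $e<e_0$. As $R\to\infty$,*

$$
a_{\rm mod}=\frac{32\sigma}{9R}\big[1+O(R^{-1/2})\big],\qquad \sigma=\int_0^1\sqrt{w}\,du=\frac{3(1+\sqrt3)}{35}. \tag{23}
$$

Modulation here begins when the soft core cancels the surface tension $\sigma$. This mechanism is known for sharp-interface liquid-drop models [13]. We transfer it to Eq. (1) using Modica's change of variables [14].

Let $g(u)=\sigma^{-1}\int_0^{\min(u,1)}\sqrt w$. Then $0\le g\le1$ and $\int|\nabla g(u)|\le F/(2\sigma)$. We have

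$$
\|g(\cdot+\mathbf z)-g\|^2\le\int|g(\cdot+\mathbf z)-g|\le\int|\mathbf z\cdot\nabla g|,
$$

and the average of $|z_1|$ over the ball is $3\ell/8$. Equation (6) thus gives $D[g]\le9b\ell F/(32\sigma)$.

The ratio $(u^2-g)^2/w$ stays bounded at $u=0$, $1$ and $\infty$, and hence everywhere. Since $y$ is bounded, $D[u^2-g]\le CbF$. By the triangle inequality for $D^{1/2}$, we obtain $\Omega\ge0$ whenever

$$
b\,(\sqrt\ell+C)^2\le32\sigma/9 .
$$

For the converse, take a large ball whose surface profile solves $u'=\sqrt w$. Per unit area, $F\to2\sigma$. Let $n=u^2$ be the planar profile, $n_+(x)=n(x+z)$ with $z>0$, and $\Delta=n_+-n$. Then

$$
\int\Delta\,dx=z,\qquad \Delta(1-\Delta)\le n(1-n)+n_+(1-n_+).
$$

Since $\int n(1-n)\,dx=(1+\sqrt3)/5<0.55$, we have $\int\Delta^2dx\ge z-1.1$. By Eq. (6), $\Omega$ per unit area is asymptotically at most $2\sigma-\frac9{16}b(\ell-3)$. This is negative when $b(\ell-3)>32\sigma/9$.

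For $a=O(1/R)$, both $b/a$ and $\ell/R$ equal $1+O(1/R)$, so the two bounds give Eq. (23). The onset strength is $U_0\simeq8\sigma/(\pi R^4)\simeq0.596R^{-4}$.

In contrast, $\Lambda>3-12(1.087)b$, so no roton instability occurs for $a\le0.186$ at any range. The roton criterion overestimates the onset strength by a factor that grows at least linearly with $R$.

**The ranges $R=1$ and $R=2$.** For the ranges studied in Ref. [5], Eq. (20) shows that self-binding ends at $U_0=9/(4\pi)$ and $U_0=9/(32\pi)\simeq0.0895$, respectively. No modulation or roton instability of the bulk liquid occurs before these values.

Beyond them, there is not even a metastable nodeless droplet. To see this, let $a>1$ and $R\le3.5$. A localized stationary state $\psi>0$ with chemical potential $\mu$ satisfies

$$
2\mu N=\int\big(|\nabla\psi|^2-6\psi^4+5\psi^5\big)+2\iint U(|\mathbf r-\mathbf r'|)\,\psi(\mathbf r)^2\psi(\mathbf r')^2 .
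$$

Substitute $\psi(\mathbf r)=\frac45\chi(\beta\mathbf r)$ with $\beta^2=32/25$. The right side becomes a positive multiple of $E[\chi]$, with the same $a$ and with range $\beta R<4$. Hence $\mu>0$. But $\psi$ is a positive eigenfunction of a Schrödinger operator whose potential vanishes at infinity, which forces $\mu\le0$.

If the strengths $20$ to $50$ quoted in Ref. [5] are values of $U_0$, they correspond to $a>200$. The modulated profiles shown there then cannot be self-bound states of Eq. (1) in free space.

## Conclusion

We have derived a two-sided criterion relating the excitation spectrum of a self-bound LHY liquid to its global ground state, valid for any isotropic integrable interaction. For the step potential, roton softening and the onset of modulation coincide only at the point (18), where the transition is continuous. The liquid is exactly optimal for $R\le3.7$, is re-entrant for $3.85\le R\le4$, and gives way to modulation at the asymptotically exact threshold (23) at long range. These statements concern the functional (1). They do not identify the pattern of the modulated phase, and at intermediate ranges away from the critical point they bracket the phase boundary without fixing it.
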